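\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The excess of a $k$-geodetic digraph is at least linear in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is \emph{$k$-geodetic} if distinct walks of length at most $k$ with the same initial vertex always end at distinct vertices. If its minimum out-degree is $d$, then it has $1+d+\cdots+d^k+\epsilon$ vertices for some $\epsilon\geq 0$, called the \emph{excess}. Filipovski, Messegu\'e, Miret and Tuite proved that $\epsilon\geq 2$ for $d,k\geq 2$, and conjectured that equality requires $d=k=2$. We prove that $\epsilon>(k+1)/20$ for all $d,k\geq 2$. Thus any given excess occurs for only finitely many $k$, whatever the degree, and the conjecture holds for all $k\geq 39$. On the other side of the Moore bound, we show that a digraph with maximum out-degree $d\geq 2$ and diameter $k$ has defect at least $(1-o(1))\sqrt{k/\ln k}$ as $k\to\infty$, uniformly in $d$.
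\end{abstract}

\noindent
{\bf Keywords:} digraph, geodecity, excess, defect, Moore bound

\noindent
AMS Subj.\ Class.\ (2020): 05C20, 05C35, 05C50

\section{Introduction}

All digraphs in this paper are finite and have no loops or parallel arcs. A \emph{walk} of length $\ell$ is a sequence of vertices $u_0,\dots,u_\ell$ in which every pair $(u_{j-1},u_j)$ is an arc; length zero is allowed. The \emph{out-degree} and \emph{in-degree} of a vertex count the arcs that leave and enter it. We call a digraph \emph{out-regular} with degree $d$ when all its out-degrees are $d$, and \emph{diregular} when all its in-degrees are $d$ as well. A digraph is \emph{$k$-geodetic} if every ordered pair of vertices, equal or not, is joined by at most one walk of length at most $k$. It has \emph{diameter} at most $k$ if every such pair is joined by at least one.

In an out-regular digraph with degree $d$, the number of walks of length at most $k$ from a given vertex is the \emph{directed Moore bound}
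\[ M(d,k)=1+d+\cdots+d^k. \]
Hence a $k$-geodetic digraph with minimum out-degree $d$ has order $M(d,k)+\epsilon$ with $\epsilon\geq 0$. It is called a \emph{$(d,k;+\epsilon)$-digraph}, and $\epsilon$ is its \emph{excess}. The \emph{degree/geodecity problem}, posed in~\cite{Sil}, asks for the least order $N(d,k)$ of such a digraph. Dually, a digraph with out-degrees at most $d$ and diameter at most $k$ has order $M(d,k)-\delta$ with $\delta\geq 0$. We call it a \emph{$(d,k;-\delta)$-digraph}, and $\delta$ is its \emph{defect}. Minimising $\delta$ is the \emph{directed degree/diameter problem}, surveyed in~\cite{beyond}.

For $d,k\geq 2$ neither the excess nor the defect can vanish~\cite{BriTou,PZ74}. Excess one was excluded for $d=2$ in~\cite{Sil} and for $k\leq 4$ in~\cite{MilMirSil,TuiteOne}. Filipovski, Messegu\'e, Miret and Tuite~\cite{FMMT} settled the remaining cases, so that
\begin{equation}\label{eq:known}
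N(d,k)\geq M(d,k)+2 \qquad (d,k\geq 2).
\end{equation}
They also conjectured that, in this range, excess two occurs only for $(d,k)=(2,2)$. To our knowledge \eqref{eq:known} is the best general bound. For $d=2$ and $k\geq 3$, Tuite has excluded excess two~\cite{TuiteA,TuiteB}, and also excess three for diregular digraphs~\cite{TuiteC}.

The position for the defect is similar. Kaur and Kumar~\cite{KK}, completing an approach of Conde et al.~\cite{Conde}, recently proved that $\delta\geq 2$ for $d\geq 2$ and $k\geq 3$. Defect two is impossible for $d=2$ and $k\geq 3$~\cite{MilSir}. For undirected graphs, Garbe~\cite{Garbe} has shown that the excess for girths $7$ and $11$, and the defect for diameters $3$ and $5$, tend to infinity with the degree. This answered questions of Bollob\'as and of Bermond and Bollob\'as~\cite{BB}. We know of no earlier unbounded estimate for general digraphs on either side of the Moore bound.

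Our main result, Theorem~\ref{thm:excess}, is that
\[ N(d,k)>M(d,k)+\frac{k+1}{20} \qquad (d,k\geq 2). \]
This improves \eqref{eq:known} for every $d\geq 2$ and every $k\geq 39$, and proves the conjecture of~\cite{FMMT} for these values. No assumption on in-degrees or symmetry is needed. We also prove, in Theorem~\ref{thm:defect}, that the defect satisfies $\delta\geq(1-o(1))\sqrt{k/\ln k}$ uniformly in $d\geq 2$.

Section~\ref{sec:excess} treats the excess, by evaluating a weighted count of closed walks in two ways. Section~\ref{sec:defect} treats the defect by a different argument, based on the integrality of the characteristic polynomial. Section~\ref{sec:conclusion} describes what is left open.

\section{Non-existence for small excess}\label{sec:excess}

Throughout the paper $d\geq 2$, and we write
\[ K=k+1,\qquad \zeta=e^{2\pi i/K},\qquad f(x)=1+x+\cdots+x^k. \]
Let $G$ be an out-regular digraph with degree $d$, order $N$ and adjacency matrix $A$. Let $J$ be the all-one matrix and put
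\[ P=J-f(A). \]
The entries of $f(A)$ count walks of length at most $k$. So $P$ is entrywise non-negative if $G$ is $k$-geodetic, and entrywise non-positive if $G$ has diameter at most $k$. Let $\Lambda$ be the multiset of eigenvalues of $A$, taken with algebraic multiplicity, with one copy of $d$ removed. Part i) of the next lemma is the directed form of a standard estimate; compare~\cite{Biggs,Garbe}.

\begin{lemma}\label{lem:spectrum}
Suppose that $G$ is $k$-geodetic or has diameter at most $k$, and let $\eta=N-M(d,k)$. Then
\begin{itemize}
\item[i)] $|f(\lambda)|\leq|\eta|$ for all $\lambda\in\Lambda$, and
\item[ii)] $\Tr(A^jP^m)=d^j\eta^m+\sum_{\lambda\in\Lambda}\lambda^j(-f(\lambda))^m$ for all $j,m\geq 0$.
\end{itemize}
\end{lemma}
\begin{proof}
The all-one vector $\mathbf 1$ satisfies $A\mathbf 1=d\mathbf 1$ and $P\mathbf 1=\eta\mathbf 1$. Hence $A$ and $P$ induce linear maps $A_0$ and $P_0$ on the quotient space $\mathbb C^N/\mathbb C\mathbf 1$, and the spectrum of $A_0$ is $\Lambda$. The matrix $J$ induces the zero map, so $P_0=-f(A_0)$. This proves ii), and shows that each $-f(\lambda)$ is an eigenvalue of $P$. The absolute values of the entries in any row of $P$ sum to $|\eta|$, which gives i).
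\end{proof}

To explain the method, consider first the case $\eta=0$, which Bridges and Toueg~\cite{BriTou} treated using traces. Here $\Tr A^j=0$ for $1\leq j\leq k$, and all members of $\Lambda$ are roots of $f$. Evaluating the polynomial $f(x)/(x-\zeta)$ at $A$ and taking the trace shows that the multiplicity of $\zeta$ is
\[ \frac{Nd(1-\zeta)}{K(d-\zeta)}. \]
For $d,k\geq 2$ this number is not real. We will show that the obstruction survives when $P$ is non-negative with small row sums. We follow the root $\zeta$ as the equation $f(x)=0$ is deformed into $f(x)=-y$. This produces correction terms involving the unknown numbers $\Tr(A^jP^m)$, and we choose a weight for which all the corrections have the same sign. The inequalities $\Tr(A^jP^m)\geq 0$ take over the role played in~\cite{FMMT} by the non-negative trace of a quotient of $G$.

From now until Proposition~\ref{prop:large k} we assume that $K\geq 40$, and we set $\rho=K/12$. For a complex power series $g(y)=\sum_{m\geq 0}g_my^m$, let
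\[ \|g\|=\sum_{m\geq 0}|g_m|\rho^m. \]
The series of finite norm form a commutative Banach algebra, and $|g(y)|\leq\|g\|$ for $|y|\leq\rho$.

\begin{lemma}\label{lem:root}
There is a power series $w$ with $w(0)=0$ and $\|w\|\leq 1$ such that $z=z(y)=\zeta e^{w(y)/K}$ satisfies
\begin{equation}\label{eq:root}
z^K=1+y(1-z)\quad\text{and}\quad f(z)=-y \qquad (|y|\leq\rho).
\end{equation}
Moreover, for $|y|\leq K/20$,
\begin{equation}\label{eq:close}
|z-\zeta|\leq\frac{0.47}{K},\qquad |z-1|\leq\frac{6.8}{K},\qquad |z|\leq 1.02.
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ be the complete metric space of series $w$ with $w(0)=0$ and $\|w\|\leq 1$. Since $K\geq 40$, we have $K(e^{1/K}-1)<1.013$. Thus for $w\in W$,
\begin{equation}\label{eq:7.3}
\|1-\zeta e^{w/K}\|\leq|1-\zeta|+e^{1/K}-1\leq\frac{2\pi+1.013}{K}<\frac{7.3}{K},
\end{equation}
and so $\|y(1-\zeta e^{w/K})\|<0.61$. We may therefore use the logarithmic series to define
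\[ \Phi(w)=\log\bigl(1+y(1-\zeta e^{w/K})\bigr). \]
This has constant term zero and norm at most $-\ln 0.39<1$, so $\Phi$ maps $W$ into $W$. Estimating the logarithmic and exponential series term by term gives
\[ \|\Phi(w_1)-\Phi(w_2)\|\leq\frac{1}{0.39}\cdot\frac{\rho e^{1/K}}{K}\,\|w_1-w_2\|\leq\frac14\|w_1-w_2\|. \]
Hence $\Phi$ has a fixed point $w\in W$. For this $w$ we have $z^K=e^w=1+y(1-z)$, that is, $(1-z)f(z)=-y(1-z)$. Also $z\neq 1$, because $|z-\zeta|\leq e^{1/K}-1<|1-\zeta|$. This proves \eqref{eq:root}.

If $|y|\leq K/20$, then $|y(1-z)|\leq 0.365$ by \eqref{eq:7.3}, so $|w(y)|\leq-\ln 0.635<0.46$. Therefore $|z-\zeta|\leq e^{0.46/K}-1\leq 0.47/K$. The other two bounds in \eqref{eq:close} follow from the triangle inequality.
\end{proof}

With $z=z(y)$ as in Lemma~\ref{lem:root}, define, for $|y|<\rho$ and $0\leq j\leq k-1$,
\[ \psi(y)=\frac{1}{1-y/\rho}-\frac i2,\qquad s_j(y)=z+z^2+\cdots+z^{k-j}. \]
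Our test function $T$ and its Taylor coefficients $b_{j,m}$ are given by
\begin{equation}\label{eq:T}
T(x,y)=\psi(y)\sum_{j=0}^{k-1}s_j(y)x^j=\sum_{j=0}^{k-1}\sum_{m\geq 0}b_{j,m}x^jy^m.
\end{equation}
The series converges absolutely for $|y|<\rho$. As polynomials in $x$ we have $\sum_j s_jx^j=z(f(x)-f(z))/(x-z)$, so \eqref{eq:root} yields
\begin{equation}\label{eq:values}
T(x,y)=\begin{cases}
\psi(y)\,z\,\dfrac{f(x)+y}{x-z} & \text{if } x\neq z(y),\\[2ex]
\psi(y)\,zf'(z) & \text{if } x=z(y).
\end{cases}
\end{equation}
The next two lemmas show that the coefficients of $T$ and its values on the spectrum have imaginary parts of opposite signs.

\begin{lemma}\label{lem:coefficients}
We have $\im b_{0,0}=\frac12$, and $\im b_{j,m}\geq 0$ whenever $0\leq j\leq k-1$ and $m\geq 1$.
\end{lemma}
\begin{proof}
As $s_0(0)=f(\zeta)-1=-1$, we have $b_{0,0}=-1+i/2$. Now fix $m\geq 1$. For a series $g$, let $L(g)$ be $\rho^m$ times the coefficient of $y^m$ in $\psi g$, so that
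\[ L(g)=\sum_{l=0}^{m-1}g_l\rho^l+\Bigl(1-\frac i2\Bigr)g_m\rho^m. \]
We must show that $\im L(s_j)\geq 0$. The functional $L$ is linear, $L(1)=1$, and $|L(g)|\leq\frac{\sqrt5}{2}\|g\|$. Furthermore $L(y)=(1-i/2)\rho$ if $m=1$, and $L(y)=\rho$ if $m\geq 2$.

For an integer $h$ with $|h|\leq K/2$, convexity gives
\[ \|z^h-\zeta^h\|\leq e^{|h|/K}-1\leq 2(\sqrt e-1)\frac{|h|}{K}\leq 1.3\,\frac{|h|}{K}. \]
Since $1.3\cdot\sqrt5/2<1.5$, it follows that
\begin{equation}\label{eq:L}
|L(z^h)-\zeta^h|\leq 1.5\,\frac{|h|}{K},\qquad |L(yz^h)-\zeta^hL(y)|\leq 1.5\,\rho\,\frac{|h|}{K}.
\end{equation}
By concavity, $\sin\pi t\geq 2t$ on $[0,\frac12]$ and $\sin\pi t\geq 1.89t$ on $[0,\frac{21}{40}]$. Hence, for every integer $p$ with $0\leq p\leq K/2$,
\[ \sum_{h=1}^p\sin\frac{2\pi h}{K}=\frac{\sin(\pi p/K)\sin(\pi(p+1)/K)}{\sin(\pi/K)}\geq\frac{3.78}{\pi}\cdot\frac{p(p+1)}{K}\geq 1.2\,\frac{p(p+1)}{K}. \]
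The errors allowed by the first estimate in \eqref{eq:L} sum to $0.75\,p(p+1)/K$ over $1\leq h\leq p$. So for such $p$,
\begin{equation}\label{eq:sums}
\im L\Bigl(\sum_{h=1}^pz^h\Bigr)\geq 0.45\,\frac{p^2}{K}
\qquad\text{and}\qquad
\im L\Bigl(-\sum_{h=0}^pz^{-h}\Bigr)\geq 0.45\,\frac{p^2}{K}.
\end{equation}
If $k-j\leq K/2$, then the first inequality, with $p=k-j$, completes the proof.

Otherwise $t=j/K$ lies in $[0,\frac12]$. Dividing the equation $f(z)=-y$ by $z^j$ gives
\[ s_j=-\sum_{h=0}^jz^{-h}-yz^{-j}. \]
The imaginary part of $-\zeta^{-j}L(y)$ is $\rho(\sin 2\pi t+\frac12\cos 2\pi t)$ if $m=1$, and $\rho\sin 2\pi t$ if $m\geq 2$. The second inequalities in \eqref{eq:L} and \eqref{eq:sums}, together with $K=12\rho$, now give
\[ \frac{\im L(s_j)}{\rho}\geq 5.4t^2+\sin 2\pi t+\min\Bigl\{0,\frac{\cos 2\pi t}{2}\Bigr\}-1.5t. \]
For $0\leq t\leq\frac14$ the right-hand side is non-negative, since $\cos 2\pi t\geq 0$ and $\sin 2\pi t\geq 4t$. For $\frac14\leq t\leq\frac12$ we have $\sin 2\pi t\geq 2-4t$, so it is at least $5.4t^2-5.5t+1.5$. This quadratic is positive, as its discriminant is $30.25-32.4<0$.
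\end{proof}

\begin{lemma}\label{lem:sign}
If $\lambda\in\mathbb C$ and $|f(\lambda)|\leq K/20$, then $\im T(\lambda,-f(\lambda))\leq 0$.
\end{lemma}
\begin{proof}
Put $y=-f(\lambda)$ and $z=z(y)$. If $\lambda\neq z$, then $T(\lambda,y)=0$ by \eqref{eq:values}. Suppose that $\lambda=z$. Differentiating $(x-1)f(x)=x^K-1$ gives $(z-1)f'(z)=Kz^k+y$. By \eqref{eq:root} and \eqref{eq:values},
\[ T(\lambda,y)=\frac{K}{\zeta-1}\cdot\psi(y)\cdot\frac{1+\alpha}{1+\beta},
\qquad\text{where}\quad \alpha=y(1-z)+\frac{yz}{K},\quad \beta=\frac{z-\zeta}{\zeta-1}. \]
We estimate the argument of each factor.
\begin{itemize}
\item The argument of $K/(\zeta-1)$ is $-\pi/2-\pi/K$, and $\pi/K<0.08$.
\item Since $|y/\rho|\leq 3/5$, the number $\psi(y)$ lies in the closed disc with centre $(25-8i)/16$ and radius $15/16$. So $|\arg\psi(y)|\leq\arctan(8/25)+\arcsin(15/\sqrt{689})<0.31+0.61$.
\item By \eqref{eq:close}, $|\alpha|\leq(6.8+1.02)/20<0.4$. So $|\arg(1+\alpha)|\leq\arcsin 0.4<0.42$.
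\item By \eqref{eq:close} and $|\zeta-1|\geq 6/K$, we have $|\beta|<0.08$. So $|\arg(1+\beta)|<0.09$.
\end{itemize}
The argument of $T(\lambda,y)$ therefore differs from $-\pi/2$ by less than $1.51<\pi/2$, and $T(\lambda,y)$ lies in the lower half-plane.
\end{proof}

We now sum $T$ over the spectrum of a $k$-geodetic digraph.

\begin{proposition}\label{prop:large k}
There is no $(d,k;+\epsilon)$-digraph with $d\geq 2$, $k\geq 39$ and $\epsilon\leq(k+1)/20$.
\end{proposition}
\begin{proof}
Suppose that $G$ is such a digraph. Deleting arcs preserves the order and $k$-geodecity, so we may assume that $G$ is out-regular with degree $d$. By Lemma~\ref{lem:spectrum} and \eqref{eq:T},
\begin{equation}\label{eq:two ways}
\sum_{j=0}^{k-1}\sum_{m\geq 0}b_{j,m}\Tr(A^jP^m)=T(d,\epsilon)+\sum_{\lambda\in\Lambda}T(\lambda,-f(\lambda)).
\end{equation}
All the series involved converge absolutely, because $|f(\lambda)|\leq\epsilon\leq K/20<\rho$.

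A $k$-geodetic digraph has no closed walk of length $1,\dots,k$, so the terms with $m=0$ on the left sum to $Nb_{0,0}$. All the other traces are non-negative, since $A$ and $P$ are non-negative matrices. By Lemma~\ref{lem:coefficients}, the left-hand side of \eqref{eq:two ways} has imaginary part at least $N/2$. Lemma~\ref{lem:sign} then gives
\begin{equation}\label{eq:half}
\im T(d,\epsilon)\geq N/2.
\end{equation}

Now let $z=z(\epsilon)$ and write $\psi(\epsilon)=a-i/2$, where $1\leq a\leq 5/2$. As $f(d)+\epsilon=N$, Equation~\eqref{eq:values} shows that
\[ \frac{\im T(d,\epsilon)}{N}=\im\left[\Bigl(a-\frac i2\Bigr)\Bigl(\frac{d}{d-z}-1\Bigr)\right]
=\frac12+\frac{d}{|d-z|^2}\left(a\im z-\frac{d-\re z}{2}\right). \]
By \eqref{eq:close} and $d\geq 2$, we have $a\im z\leq\frac52\cdot\frac{6.8}{40}=0.425$ and $(d-\re z)/2\geq 0.49$. Hence $\im T(d,\epsilon)<N/2$, contradicting \eqref{eq:half}.
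\end{proof}

For $2\leq k\leq 38$ we have $(k+1)/20<2$, and the known bound \eqref{eq:known} applies. This is our only use of~\cite{FMMT}. Combining the two ranges gives the main theorem.

\begin{theorem}\label{thm:excess}
For $d,k\geq 2$, every $(d,k;+\epsilon)$-digraph satisfies $\epsilon>(k+1)/20$.
\end{theorem}

\begin{corollary}\label{cor:fixed}
For each $\epsilon\geq 1$, there is no $(d,k;+\epsilon)$-digraph with $d\geq 2$ and $k\geq 20\epsilon-1$. In particular, there is no $(d,k;+2)$-digraph with $d\geq 2$ and $k\geq 39$.
\end{corollary}

\section{Non-existence for small defect}\label{sec:defect}

Below the Moore bound, the signs of the traces $\Tr(A^jP^m)$ alternate with $m$ and the preceding argument fails. We use instead the fact that the non-zero members of $\Lambda$ have a product of modulus at least one. An integer determinant is also the source of Garbe's bounds for undirected graphs~\cite{Garbe}, in which the diameter is fixed and the degree grows. Here integrality serves to keep most non-zero eigenvalues near the unit circle, in the spirit of Erd\H{o}s and Tur\'an~\cite{ET}.

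In this section $G$ is a $(d,k;-\delta)$-digraph with $d\geq 2$ and $\delta\leq\sqrt K$, and $k$ is larger than a suitable absolute constant. Asymptotic notation refers to $k\to\infty$ and is uniform in $d$ and $G$. A vertex of out-degree less than $d$ would reach at most $M(d,k)-M(d,k-1)$ vertices in at most $k$ steps. Since $M(d,k-1)\geq k>\delta$, it follows that $G$ is out-regular with degree $d$. So Lemma~\ref{lem:spectrum} applies, and
\begin{equation}\label{eq:delta}
|f(\lambda)|\leq\delta\qquad(\lambda\in\Lambda).
\end{equation}
As $\sum_{\lambda\in\Lambda}\lambda=-d$, some member of $\Lambda$ is non-zero. We write $\avg{g(\lambda)}$ for the mean of $g(\lambda)$ over the \emph{non-zero} members of $\Lambda$, counted with multiplicity, and put
\[ B=1+3\delta,\qquad \ell=\lceil\log_2K\rceil,\qquad \tau=K^{-1/2}. \]

\begin{lemma}\label{lem:location}
Every $\lambda\in\Lambda$ satisfies $|\lambda|^K\leq B$ and $|1-\lambda|\geq 1/(2K)$. In particular, $|\lambda|\leq 1+\tau/2$.
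\end{lemma}
\begin{proof}
From $\lambda^K=1+(\lambda-1)f(\lambda)$ we obtain $|\lambda|^K\leq 1+\delta(1+|\lambda|)$. If $|\lambda|>2$, this gives $2^k\leq 1+2\delta$, which is false for large $k$. So $|\lambda|\leq 2$, whence $|\lambda|^K\leq B$ and $|\lambda|\leq 1+O(K^{-1}\ln K)\leq 1+\tau/2$.

If $|1-\lambda|<1/(2K)$, then $|\lambda^j-1|\leq\sqrt e-1<2/3$ for $0\leq j\leq k$. Thus $|f(\lambda)|\geq K/3$, contrary to \eqref{eq:delta}.
\end{proof}

We next use the absence of short cycles.

\begin{lemma}\label{lem:mean}
For $x\in\{1,1+\tau\}$,
\[ \avg{\frac{f(x)-f(\lambda)}{x-\lambda}}=\frac{f(x)-1}{x}+o(K). \]
\end{lemma}
\begin{proof}
Suppose that a vertex $u$ lies on a closed walk of length $j$, where $1\leq j\leq k$. Of the $M(d,k)$ walks of length at most $k$ from $u$, exactly $M(d,k-j)$ begin with this closed walk, and none of these is a shortest walk to its endpoint. Hence $\delta\geq M(d,k-j)\geq 2^{k-j}$.

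Since $2^\ell>\delta$, we conclude that $\Tr A^j=0$, and so $\sum_{\lambda\in\Lambda}\lambda^j=-d^j$, for $1\leq j\leq k-\ell$. For these $j$ it follows that $\avg{\lambda^j}=d^{\,j-k+\ell}\avg{\lambda^{k-\ell}}$. Also $|\avg{\lambda^j}|\leq B$ for $1\leq j\leq k$ by Lemma~\ref{lem:location}. Together these facts give
\[ \left|\avg{\lambda^{k-h}}\right|\leq B\min\{1,2^{\ell-h}\}\qquad(1\leq h\leq k-1). \]
Now take the mean of the identity
\[ \frac{f(x)-f(\lambda)}{x-\lambda}=\frac{f(x)-1}{x}+\sum_{h=1}^{k-1}(1+x+\cdots+x^{h-1})\lambda^{k-h}. \]
As $1\leq x\leq 3/2$ and $x^\ell=O(1)$, the mean of the last sum has modulus at most
\[ B\sum_{h\geq 1}hx^h\min\{1,2^{\ell-h}\}=O(B\ell^2)=o(K). \qedhere \]
\end{proof}

The case $x=1+\tau$ shows that few eigenvalues are close to $1$. Write $q(\lambda)=1/|1-\lambda|$.

\begin{lemma}\label{lem:q}
$\avg{q(\lambda)}=O(\sqrt K)$.
\end{lemma}
\begin{proof}
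Let $x=1+\tau$. By Lemma~\ref{lem:location} we have $|x-\lambda|\geq\tau/2$, so $|f(\lambda)/(x-\lambda)|\leq 2K$. Lemma~\ref{lem:mean} therefore gives
\[ f(x)\avg{\frac{1}{x-\lambda}}=\frac{f(x)}{x}+O(K). \]
Since $f(x)\geq(1+\tau)^k$ grows faster than any power of $K$, we obtain $\avg{x/(x-\lambda)}=1+o(1)$. Consequently
\[ \avg{\frac{x^2-|\lambda|^2}{|x-\lambda|^2}}=2\re\avg{\frac{x}{x-\lambda}}-1=1+o(1). \]
The numerator on the left is always at least $\tau$, and the denominator is at most $4\tau^2$ when $|1-\lambda|\leq\tau$. So the proportion of the non-zero members of $\Lambda$ with $|1-\lambda|\leq\tau$ is $O(\tau)$. For these we have $q(\lambda)\leq 2K$ by Lemma~\ref{lem:location}, and for the others $q(\lambda)\leq 1/\tau$. Hence $\avg{q(\lambda)}=O(\tau K+1/\tau)=O(\sqrt K)$.
\end{proof}

The case $x=1$ says that $(K-f(\lambda))/(1-\lambda)$ has mean close to $K$. On the unit circle, however, $K/(1-\lambda)$ has real part only $K/2$. Eigenvalues inside the circle must make up the difference, and integrality limits how much they can contribute.

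\begin{proposition}\label{prop:defect}
We have $\left(\frac12-o(1)\right)K\leq\delta^2(1+\ln B)+O(\delta\sqrt K)$.
\end{proposition}
\begin{proof}
For non-zero $\lambda\in\Lambda$, put $r(\lambda)=\max\{0,-K\ln|\lambda|\}$. The polynomial $\det(xI-A)/(x-d)$ is monic with integer coefficients, so the product of its non-zero roots is a non-zero integer. Hence $\avg{\ln|\lambda|}\geq 0$, and by Lemma~\ref{lem:location},
\begin{equation}\label{eq:integral}
\avg{r(\lambda)}\leq\avg{\max\{0,K\ln|\lambda|\}}\leq\ln B.
\end{equation}

Fix a non-zero $\lambda\in\Lambda$ and abbreviate $r=r(\lambda)$ and $q=q(\lambda)$. We claim that
\begin{equation}\label{eq:rq}
rq\leq\delta(1+r).
\end{equation}
This is clear if $r=0$. Otherwise $|\lambda|^K=e^{-r}$, and the claim follows from
\[ \delta\geq|f(\lambda)|=|1-\lambda^K|\,q\geq(1-e^{-r})q\geq\frac{rq}{1+r}. \]
Using $1-|\lambda|^2\leq 2r/K$, and then applying \eqref{eq:rq} twice, we find that
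\[ \re\frac{K}{1-\lambda}-\frac K2=\frac K2(1-|\lambda|^2)q^2\leq rq^2\leq\delta q+\delta rq\leq\delta q+\delta^2(1+r). \]
Together with \eqref{eq:delta}, this yields
\[ \re\frac{K-f(\lambda)}{1-\lambda}\leq\frac K2+2\delta q+\delta^2(1+r). \]
The mean of the left-hand side is $k+o(K)$, by Lemma~\ref{lem:mean} with $x=1$. Bounding the mean of the right-hand side by Lemma~\ref{lem:q} and \eqref{eq:integral} gives the result.
\end{proof}

\begin{theorem}\label{thm:defect}
For every $c$ with $0<c<1$ there is a $k_0$ such that, for all $d\geq 2$ and $k\geq k_0$, every $(d,k;-\delta)$-digraph satisfies $\delta>c\sqrt{k/\ln k}$.
\end{theorem}
\begin{proof}
Suppose that $k$ is large and $\delta\leq c\sqrt{k/\ln k}$. Then $\delta\leq\sqrt K$, so Proposition~\ref{prop:defect} applies. We have $\delta\sqrt K=o(K)$ and $\ln B\leq\frac12\ln k+O(1)$. Dividing the inequality of the proposition by $K$ gives $\frac12\leq\frac{c^2}{2}+o(1)$, which is false once $k$ exceeds a bound depending only on $c$.
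\end{proof}

\section{Conclusion}\label{sec:conclusion}

By Theorems~\ref{thm:excess} and~\ref{thm:defect}, the optimal orders in both the degree/geodecity problem and the directed degree/diameter problem move arbitrarily far from the Moore bound as $k$ grows, uniformly over all degrees $d\geq 2$. We have not optimised the constant $1/20$. A superlinear bound on the excess would seem to need a further idea, since our proof requires the series $z(y)$ to converge on the whole disc $|y|\leq\epsilon$.

We have not proved the excess two conjecture of~\cite{FMMT} in full. Corollary~\ref{cor:fixed} and the results of~\cite{TuiteA,TuiteB} reduce it to the range $2\leq k\leq 38$, $d\geq 3$. This range still contains infinitely many pairs, because our bound does not increase with the degree.

\begin{problem}
For fixed $k\geq 2$, does $N(d,k)-M(d,k)$ tend to infinity with $d$?
\end{problem}

There is also a gap between the rates obtained on the two sides of the Moore bound.

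\begin{problem}
Is there a constant $c>0$ such that every $(d,k;-\delta)$-digraph with $d,k\geq 2$ satisfies $\delta\geq ck$?
\end{problem}

\end{document}
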